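\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathscr C}\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}\newcommand{\mO}{\mathcal O}
\newcommand{\g}{\mathfrak g}\newcommand{\var}{\varepsilon}\newcommand{\imat}{\sqrt{-1}}
\newcommand{\bc}{\mathbf c}\newcommand{\sD}{\mathsf D}\newcommand{\sG}{\mathsf G}
\newcommand{\sT}{\mathsf T}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Pf}{Pf}\DeclareMathOperator{\Op}{Op}
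\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{Toeplitz operators for vector bundles of unbounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a complete asymptotic expansion for products of Toeplitz operators on the kernel of a spin$^c$ Dirac operator, when the powers of a prequantum line bundle are replaced by bundles of arbitrary rank with large, nondegenerate and slowly varying curvature. The manifold need not be symplectic or almost complex. Nondegeneracy is necessary, and the range of scales allowed for the variation is sharp. For degenerate curvature the expansion holds on the low energy spaces, for symbols supported away from the degeneracy. As an application we quantize the phase space of a particle in a non-abelian gauge field, uniformly in the representation.
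\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

To quantize a phase space is to represent its observables by operators, in such a way that the product and the Poisson bracket reappear when Planck's constant tends to zero. In the Berezin-Toeplitz scheme these operators are compressions of multiplication operators.

Let $(X,\omega)$ be a compact symplectic manifold, $L$ a Hermitian line bundle with $\frac{\imat}{2\pi}R^L=\omega$, and $E$ a fixed Hermitian bundle with connection. Let $P_p$ be the projection onto the kernel of the spin$^c$ Dirac operator twisted by $L^p\otimes E$, and put $T_{f,p}=P_pfP_p$. The main theorem of Ma and Marinescu \cite{MM08} states that for $f,g\in\cC^\infty(X,\End(E))$,
\begin{equation}\label{0.1}
T_{f,p}\,T_{g,p}=\sum_{r=0}^\infty p^{-r}\,T_{C_r(f,g),p}+\mO(p^{-\infty}).
\end{equation}
The $C_r$ are bidifferential operators, $C_0(f,g)=fg$, and $C_1(f,g)-C_1(g,f)=\imat\{f,g\}$ for scalar $f,g$. The proof rests on the Bergman kernel expansion of \cite{DLM}. Earlier results \cite{BMS,Gui,Sch} were derived from the theory of Boutet de Monvel and Guillemin \cite{BG}.

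The expansion \eqref{0.1} has since been developed in several directions. Its dependence on the derivatives of $f$ and $g$ is studied in \cite{BMMP,Ch,CP}, and Ioos \cite{Io} computed $C_1$. On K\"ahler manifolds Oltman \cite{Ol} allows symbols varying at the scale $p^{-\rho}$, $\rho<1/2$. On complex manifolds Hsiao and Marinescu \cite{HM} treat degenerate curvature by means of low energy forms. Non-compact manifolds are the subject of \cite{ILMM}, and Finski \cite{Fi} obtains the leading term, in Schatten norms, for big line bundles. In all these works the large part of the curvature comes from a line bundle, so it is scalar.

A particle in a non-abelian gauge field is described instead by the bundles associated with large representations of a compact group. Their rank is unbounded, and their curvature is not scalar to leading order. The classical phase space is due to Sternberg \cite{St} and Weinstein \cite{We}. Spectral asymptotics and pseudodifferential calculi for such bundles appear in \cite{ST,GU,BV,BMZ,CL}, and the instanton bundle on $S^4$ is the basis of \cite{ZH}. For holomorphic bundles and multiples of one weight, one can pass to a line bundle on a flag bundle and apply \eqref{0.1} there. We know of no general product expansion beyond such cases.

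In this paper we prove the expansion from hypotheses on the curvature alone. Let $X$ be a compact oriented Riemannian manifold of dimension $2n$ with a spin$^c$ structure. Let $S=S^+\oplus S^-$ be its spinor bundle, with a Hermitian Clifford connection. Let $(F_p)_{p\geqslant1}$ be nonzero Hermitian vector bundles with Hermitian connections, of arbitrary ranks, and let $D_p$ be the Dirac operator on $S\otimes F_p$. We fix $0\leqslant\rho<1/2$, put $\var=p^{\rho-1/2}$, and assume that
\begin{equation}\label{0.2}
|\nabla^kR^{F_p}|\leqslant C_k\,p^{1+k\rho}\qquad\text{for all }k\geqslant0.
\end{equation}
Endomorphisms are always measured in the operator norm. A \textbf{\emph{symbol}} is a sequence $f=(f_p)$ with $f_p\in\cC^\infty(X,\End(F_p))$ and $|\nabla^kf_p|\leqslant C_kp^{k\rho}$ for all $k$.

We define Hermitian endomorphisms $\Pf_p$ of $F_p$ and $B$ of $TX\otimes F_p$ by
\begin{equation}\label{0.3}
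\frac1{n!}\Big(\frac{\imat}{p}R^{F_p}\Big)^n=\Pf_p\,dv_X,\qquad B_{jk}=\frac1pR^{F_p}(e_j,e_k),
\end{equation}
where $(e_j)$ is an orthonormal frame. The condition $\Pf_p\geqslant c>0$ takes the place of $\omega^n>0$. It implies that $B$ is invertible for large $p$, and we then set $B_+^{-1}=\frac12(B^{-1}+|B|^{-1})$.

\begin{thm}\label{t1}
Assume \eqref{0.2}, and that $\Pf_p\geqslant c>0$ for large $p$. Let $P_p$ be the orthogonal projection onto $\Ker(D_p)$, and $T_{f,p}=P_pf_pP_p$. For all symbols $f,g$ and all $k$, we have in the operator norm
\begin{equation}\label{0.4}
T_{f,p}\,T_{g,p}=\sum_{r=0}^{k-1}\var^{2r}\,T_{C_r(f,g),p}+\mO(\var^{2k}).
\end{equation}
Each $C_r$ is a sequence of bidifferential operators of bounded order which takes symbols to symbols, and
\begin{equation}\label{0.5}
C_0(f,g)=fg,\qquad \var^2C_1(f,g)=-\frac1p\sum_{j,k}(\nabla_{e_j}f)(\nabla_{e_k}g)\,(B_+^{-1})_{kj}.
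\end{equation}
Moreover
\begin{equation}\label{0.6}
\|T_{g,p}\|=\|g_p\|_\infty+o(1),
\end{equation}
and for $f,g\in\cC^\infty(X)$,
\begin{equation}\label{0.7}
[T_{f,p},T_{g,p}]=\frac1p\,T_{h,p}+\mO(p^{2\rho-2}),\qquad h=\sum_{j,k}(e_jf)(e_kg)\,(B^{-1})_{jk}.
\end{equation}
\end{thm}

The theorem of \cite{MM08} is the case $F_p=L^p\otimes E$, $\rho=0$ (cf.\ Example \ref{ex}). The hypothesis on $\Pf_p$ can be dropped if, following \cite{HM}, we enlarge the kernel and restrict one symbol. Call a symbol $g$ \textbf{\emph{admissible}} if $\|g_p\,\mathbf 1_{]-\infty,c[}(\Pf_p)\|_\infty=\mO(p^{-\infty})$ for some $c>0$.

\begin{thm}\label{t2}
Assume only \eqref{0.2}. Let $P_p$ be the spectral projection of $D_p^2$ for $[0,\nu_p]$, where $p^{-N}\leqslant\nu_p=o(p)$ for some $N$. Then \eqref{0.4}, \eqref{0.5} and \eqref{0.6} hold for every symbol $f$ and every admissible symbol $g$, with $B_+^{-1}$ cut off near the eigenvalue $0$ as in \eqref{1.5}.
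\end{thm}

The region where $\Pf_p$ is negative is handled by reversing the orientation.

For gauge fields these theorems give a star product on the phase space of Sternberg and Weinstein. Its coefficients depend neither on $p$ nor on the representations (Theorem \ref{t3}). The result covers arbitrary highest weights, reducible bundles such as the full tensor powers of a Griffiths positive bundle, and bases such as $S^4$.

We also determine the limits of Theorem \ref{t1}. Under \eqref{0.2}, its conclusions force $|\Pf_p|\geqslant c>0$ (Theorem \ref{t4}). One might hope to include $\rho=1/2$, which means bounded geometry at the scale $p^{-1/2}$. This is impossible: on an elliptic curve there are positive line bundles of this kind for which the second term of the product has no bounded symbol (Theorem \ref{t5}).

Our proof uses neither \eqref{0.1} nor an expansion of the Bergman kernel. By the Ricci identity, the components of the curvature almost commute with all symbols. Hence the creation and annihilation operators of the flat model in \cite{MM08} can be defined globally on $X$, by functional calculus of $B$. An algebraic iteration then expresses the Green operator, applied to a differential operator times $P_p$, through creation operators. In the K\"ahler case, first order versions of these steps are Tuynman's formula \cite{Tu} and the use of Kostant-Souriau operators in \cite{CP}.

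Section \ref{s1} contains the calculus of symbols. In Section \ref{s2} we obtain the spectral gap and the expansion in creation operators. Theorems \ref{t1} and \ref{t2} are proved in Section \ref{s3}. Section \ref{s4} deals with gauge fields, and Section \ref{s5} with optimality.

All statements are meant for $p$ large, and we usually omit the index $p$ from symbols.

\section{Calculus of symbols}\label{s1}

In this Section we show that the curvature behaves, to leading order, like a compact family of scalar two-forms. We assume \eqref{0.2} throughout.

Embed $TX$ isometrically in a trivial bundle $X\times\R^m$. From now on $e_1,\dots,e_m$ denote the projections to $TX$ of the standard basis. The matrix $\tau=(\langle e_j,e_k\rangle)$ is the projection onto $TX$, and $v=\sum_j\langle v,e_j\rangle e_j$ for $v\in TX$. So contractions are computed with these global vector fields as with an orthonormal frame. In particular $B$ becomes an $m\times m$ matrix with $B=\tau B\tau$.

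Let $\cA$ be the $*$-algebra of symbols. It is stable under the derivations $\delta_j=p^{-\rho}\nabla_{e_j}$. We write $\delta^\alpha$ for a word of length $|\alpha|$ in the $\delta_j$. A $q\times q$ matrix over $\cA$ acts on $\C^q\otimes F_p$, and $Z^\sT$ denotes the matrix $(Z_{kj})$.

A symbol $a$ is \emph{negligible} if $\|a\|_\infty=\mO(p^{-\infty})$. Landau's inequality along the integral curves of $e_j$ gives
\begin{equation}\label{1.1}
\|\delta_ja\|_\infty^2\leqslant4\,\|a\|_\infty\|\delta_j^2a\|_\infty ,
\end{equation}
so the derivatives of a negligible symbol are negligible.

\subsection{Central symbols}

Put $\cZ=\{z\in\cA:[z,\cA]\subset\var^2\cA\}$.

\begin{lemma}\label{l1}
$\cZ$ is a $*$-algebra containing $\cC^\infty(X)$, the bounded numerical sequences, the $B_{jk}$ and $\Pf$. It is stable under the $\delta_j$ and under $(z,z')\mapsto\var^{-2}[z,z']$. If $Z$ is a Hermitian matrix over $\cZ$ and $\phi\in\cC^\infty(\R)$, then $\phi(Z)$ is a matrix over $\cZ$. Finally,
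\begin{equation}\label{1.2}
\phi(B)^\sT=\phi(-B)+\mO(\var^2).
\end{equation}
\end{lemma}

\begin{proof}
For $a\in\cA$, the Ricci identity on $\End(F_p)$ reads
\[
[B_{jk},a]=\var^2\Big(\delta_j\delta_k-\delta_k\delta_j-p^{-\rho}\sum_l\langle[e_j,e_k],e_l\rangle\,\delta_l\Big)a .
\]
Thus $B_{jk}\in\cZ$. Also $\Pf\in\cZ$, since it is a polynomial in the $B_{jk}$ with smooth coefficients. The stability statements follow from $[\delta_jz,a]=\delta_j[z,a]-[z,\delta_ja]$ and from the Jacobi identity.

We may take $\phi$ compactly supported, so that $\phi(Z)=\int\hat\phi(t)e^{\imat tZ}dt$ with $\hat\phi$ rapidly decreasing. For a derivation $\partial$ acting entrywise,
\[
\partial e^{\imat tZ}=\imat\int_0^te^{\imat sZ}(\partial Z)\,e^{\imat(t-s)Z}\,ds .
\]
Apply this repeatedly with $\partial=\delta_j$ and $\partial=\var^{-2}\ad a$. All $\delta$-derivatives of $e^{\imat tZ}$ and of $\var^{-2}[a,e^{\imat tZ}]$ are then bounded by polynomials in $|t|$, uniformly in $p$. Hence $\phi(Z)$ has entries in $\cZ$.

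For $U=e^{\imat tB}$ the same formula gives $[B_{jk},U]=\mO(\var^2|t|)$. As $B^\sT=-B$, we get $\partial_tU^\sT=-\imat\,U^\sT B+\mO(\var^2|t|)$. So $U^\sT=e^{-\imat tB}+\mO(\var^2t^2)$, which yields \eqref{1.2}.
\end{proof}

\subsection{Limit curvatures}

Let $\mathfrak A$ be the $C^*$-algebra of bounded sequences of continuous sections of $\End(F_p)$, modulo those tending uniformly to zero. Let $\mathfrak C\subset\mathfrak A$ be generated by $\cC^0(X)$ and the $B_{jk}$. By Lemma \ref{l1} it is commutative, and it commutes with the class of every symbol.

A character of $\mathfrak C$ restricts on $\cC^0(X)$ to evaluation at a point $x$. It sends $B_{jk}$ to $-\imat\beta(e_j,e_k)$ for a real two-form $\beta$ on $T_xX$. We call $(x,\beta)$ a \emph{limit curvature}. The character sends $\Pf$ to the number $\Pf(\beta)$ given by $\beta^n/n!=\Pf(\beta)\,dv_X$.

Let $Z$ be a Hermitian matrix whose entries have classes in $\mathfrak C$. Gelfand's theorem gives
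\begin{equation}\label{1.3}
\liminf_{p\to\infty}\ \min_X\,\min\Spec(Z_p)=\min_{(x,\beta)}\ \min\Spec Z(x,\beta).
\end{equation}
Thus inequalities up to $o(1)$ can be checked at the limit curvatures. This applies also to endomorphisms of $S\otimes F_p$, after embedding $S$ in a trivial bundle.

If $\Pf(\beta)>0$, there is an oriented orthonormal basis $(v_j)$ of $T_xX$ such that
\begin{equation}\label{1.4}
\beta=\sum_{j=1}^na_j\,v^{2j-1}\wedge v^{2j},\qquad a_j>0 .
\end{equation}
The eigenvalues of $B(x,\beta)$ on $T_xX\otimes\C$ are the $\pm a_j$.

Fix $c>0$. Since $B$ is bounded, there is $t_0>0$ such that $a_j\geqslant2t_0$ at every limit curvature with $\Pf(\beta)\geqslant c/2$. Put $\mu=t_0/4$, and choose real smooth functions $\theta,\ell,\phi_0$ on $\R$ such that:
\begin{itemize}
\item $\theta=0$ on $]-\infty,t_0/2]$ and $\theta=1$ on $[t_0,\infty[$;
\item $\ell\geqslant2\mu$, and $\ell(t)=2|t|$ for $|t|\geqslant t_0/2$;
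\item $\phi_0\geqslant0$, $\phi_0=1$ on $]-\infty,c/2]$, and $\supp\phi_0\subset\,]-\infty,c[$.
\end{itemize}
We define matrices over $\cZ$ by
\begin{equation}\label{1.5}
\Pi_\pm=\theta(\pm B),\qquad\Pi_0=\tau-\Pi_+-\Pi_-,\qquad\Lambda=\ell(B),\qquad B_+^{-1}=2\Lambda^{-1}\Pi_+ .
\end{equation}
If $\Pf\geqslant c$, then \eqref{1.3} shows that $|B|\geqslant t_0$ on $TX\otimes F_p$. In that case $B_+^{-1}$ is the endomorphism defined in the Introduction.

\subsection{Admissible symbols}

Let $\cI$ be the set of $a\in\cA$ such that $a\,\phi(\Pf)$ is negligible for every smooth $\phi$ supported in $]-\infty,c[$. An admissible symbol lies in $\cI$ if $c$ is small enough. If $\Pf\geqslant c$, then $\cI=\cA$.

\begin{lemma}\label{l2}
$\cI$ is a two-sided $*$-ideal of $\cA$, stable under the $\delta_j$. For $a\in\cI$, the entries of $a\Pi_0$ are negligible.
\end{lemma}

\begin{proof}
We abbreviate $\phi(\Pf)$ to $\phi$. Let $\phi,\psi$ have disjoint supports, and let $\chi$ equal $1$ on the first support and $0$ on the second. For $b\in\cA$ and every $k$, we have $\phi\,b\,\psi=\phi\,(\ad\chi)^k(b)\,\psi=\mO(\var^{2k})$.

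Now let $\phi,\phi'$ be supported in $]-\infty,c[$, with $\phi'=1$ near $\supp\phi$, and let $a\in\cI$. Modulo negligible symbols, $ab\phi=a\phi'b\phi=0$ and $\phi a=\phi a\phi'=0$. So $\cI$ is a two-sided $*$-ideal. It is stable under $\delta_j$ because
\[
(\delta_ja)\phi=\delta_j(a\phi)-a(\delta_j\phi')\phi-a\phi'\,\delta_j\phi .
\]

Choose $\theta_1$ equal to $1$ on $[-t_0,t_0]$ and supported in $]-2t_0,2t_0[$. The matrix $Z=(1-\phi_0)\,\tau\,\theta_1(B)$ vanishes at all limit curvatures. Hence $\|Z\|_\infty\to0$, and $(1-Z)^{-1}$ is a matrix of symbols. Since $\tau\theta_1(B)\Pi_0=\Pi_0$, we have $\Pi_0=(1-Z)^{-1}\phi_0\,\Pi_0$. The last assertion follows.
\end{proof}

\section{The low energy projection}\label{s2}

We first compute commutators with the Dirac operator. We then deduce a localized spectral gap, and the expansion on which the rest of the paper relies.

\subsection{Creation and annihilation operators}

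Let $\bc$ be the Clifford action. Put
\[
\pi_j=p^{-1/2}\nabla_{e_j},\qquad\bc_j=\bc(e_j),\qquad\sD=p^{-1/2}D_p=\sum_j\bc_j\pi_j,\qquad H=\sD^2 .
\]
Let $\eta$ be the column $(\pi_1,\dots,\pi_m,\bc_1,\dots,\bc_m)$. An $m\times m$ matrix acts on such a column by acting on each half.

For $i\in\Z/2$, let $\cD^i$ be the span of the operators
\[
\var^lz\,\eta_{j_1}\cdots\eta_{j_d},\qquad z\in\cZ,\quad l,d\geqslant0,\quad l+d\equiv i \pmod 2,
\]
and let $\cD=\cD^0+\cD^1$. The parity serves only to exclude odd powers of $\var$ from \eqref{0.4}; the sum need not be direct. For $a\in\cA$ we have
\begin{equation}\label{2.1}
\begin{gathered}
{}[\pi_j,a]=\var\,\delta_ja,\qquad[\bc_j,a]=0,\qquad\bc_j\bc_k+\bc_k\bc_j=-2\tau_{jk},\\
[\pi_j,\bc_k]\in\var\cD^1,\qquad[\pi_j,\pi_k]\in B_{jk}+\var\cD^1 .
\end{gathered}
\end{equation}
For the last relation, recall that the curvature of $S$ is the sum of a scalar and a quadratic expression in the $\bc_j$. It follows that $\cD^i\cD^{i'}\subset\cD^{i+i'}$ and $[\cD^i,\cZ]\subset\var\cD^{i+1}$.

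We define the columns of \emph{creation} and \emph{annihilation} operators by
\[
A^+=\Pi_+\eta,\qquad A^-=\Pi_-\eta,\qquad\text{so that}\quad\eta=A^++A^-+\Pi_0\eta .
\]
Let $W_d$ be the column with entries $A^+_{j_1}\cdots A^+_{j_d}$, and $W_0=1$. Let $N_d$ be the sum of the $d$ matrices obtained by letting $\Lambda$ act on one factor of $(\C^{2m})^{\otimes d}$, and $N_0=0$. Then $N_d$ is Hermitian and $N_d\geqslant2d\mu$. By Lemma \ref{l1}, $N_d^{-1}$ has entries in $\cZ$ for $d\geqslant1$.

\begin{lemma}\label{l3}
Entrywise, we have
\begin{equation}\label{2.2}
\begin{gathered}
{}[H,\eta]\in2B\eta+\var\cD^0,\qquad[H,A^\pm]\in\pm\Lambda A^\pm+\var\cD^0,\\
[H,W_d]\in N_dW_d+\var\cD^{d+1}.
\end{gathered}
\end{equation}
Every $Q\in\cD^i$ can be written as a finite sum
\begin{equation}\label{2.3}
Q=\sum_{d\equiv i}z_dW_d+\sum_jQ_jA_j^-+\var Q'+Q'' .
\end{equation}
Here the $z_d$ are rows over $\cZ$, $Q_j,Q'\in\cD^{i+1}$, and $Q''$ lies in the two-sided ideal of $\cD$ generated by the entries of $\Pi_0$.
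\end{lemma}

\begin{proof}
By \eqref{2.1}, modulo $\var\cD^0$ we have $[\sD,\pi_j]=-\sum_kB_{jk}\bc_k$ and $\sD\bc_j+\bc_j\sD=-2\pi_j$. Insert these in
\[
[H,\pi_j]=\sD[\sD,\pi_j]+[\sD,\pi_j]\sD,\qquad[H,\bc_j]=[\sD,\sD\bc_j+\bc_j\sD].
\]
This gives the first relation. The second follows from $2B\Pi_\pm=\pm\Lambda\Pi_\pm$, and the third from the Leibniz rule.

To prove \eqref{2.3}, substitute $\eta=A^++A^-+\Pi_0\eta$ in each monomial. By \eqref{2.1},
\[
A_j^-A_k^+\in\pm A_k^+A_j^-+\cZ+\var\cD^1,
\]
with the minus sign exactly when $j,k>m$. So the factors $A^-_j$ can be moved to the right, at the cost of shorter monomials of the same parity and terms in $\var\cD^{i+1}$. We conclude by induction on the length.
\end{proof}

\begin{lemma}\label{l4}
For $u\in S^-\otimes F_p$, we have pointwise
\[
|u|^2\leqslant\sum_{j>m}|A^-_ju|^2+2\langle\phi_0(\Pf)u,u\rangle .
\]
\end{lemma}

\begin{proof}
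Let $\Gamma=\pm1$ on $S^\pm$. By \eqref{1.3}, it suffices to prove
\[
\sum_{j>m}(A_j^-)^*A_j^-+2\phi_0(\Pf)\geqslant1-\Gamma
\]
at each limit curvature. This is clear if $\Pf(\beta)\leqslant c/2$. Otherwise we use the basis \eqref{1.4}. The Clifford components of $A^-$ are then $\frac12\bc(v_{2j-1}+\imat v_{2j})$ and $-\imat$ times this operator. So the sum equals $\sum_{j=1}^n(1-\gamma_j)$, where $\gamma_j=\imat\,\bc(v_{2j-1})\bc(v_{2j})$. The $\gamma_j$ are commuting self-adjoint involutions with product $\Gamma$, and the inequality follows.
\end{proof}

\subsection{Spectral gap}

Let $P$ be the spectral projection of $H$ for $[0,\mu]$, and let $P^\pm$ be its parts on $S^\pm\otimes F_p$. Put $\sG_j=H^{-j}(1-P)$ for $j\geqslant0$.

Set $\|s\|_k=\max_{|\alpha|\leqslant k}\|\pi^\alpha s\|_{L^2}$, where $\pi^\alpha$ is a word in the $\pi_j$. The Lichnerowicz formula gives $\|s\|_1^2\leqslant\langle Hs,s\rangle+C\|s\|_0^2$. Apply it to $\pi^\alpha s$, noting that $[H,\pi^\alpha]$ has degree at most $|\alpha|+1$ in the $\pi_j$. We get $\|s\|_{k+1}^2\leqslant C(\|Hs\|_k+\|s\|_{k+1})\|s\|_k$, and therefore
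\begin{equation}\label{2.4}
\|s\|_{k+1}\leqslant C_k\big(\|Hs\|_k+\|s\|_k\big),
\end{equation}
uniformly in $p$.

\begin{notation}
We write $K=\mO_\infty(\var^l)$ if $\|Ks\|_k\leqslant C_k\var^l\|s\|_0$ for all $k$. For $K=\mO_\infty(1)$, we write $K\equiv_l0$ if $aK=\mO_\infty(\var^l)$ for every $a\in\cI$. We write $K\equiv0$ if this holds for all $l$.
\end{notation}

By \eqref{2.4} and induction, $P=\mO_\infty(1)$. In the same way $\sG_j$ and $(H+\Lambda)^{-1}$ are uniformly bounded in each norm $\|\cdot\|_k$; the latter acts on columns, and $H+\Lambda\geqslant2\mu$. So the class $\mO_\infty(\var^l)$ is stable under left multiplication by these operators, by $P$, and by $\cA$ and $\cD$.

Let $\cJ$ be the span of $\cI\cD$. By Lemma \ref{l2} and \eqref{2.1}, $\cJ$ is also the span of $\cD\cI$. It is stable under formal adjoints and under multiplication by $\cA$ and $\cD$ on either side, and $[\cD,\cI]\subset\var\cJ$. In particular, $K\equiv_l0$ implies $QK=\mO_\infty(\var^l)$ for $Q\in\cJ$, and $QK\equiv_l0$ for $Q\in\cD$.

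\begin{lemma}\label{l5}
If $K$ is a column with $K\equiv0$, then $(H+\Lambda)^{-1}K\equiv0$.
\end{lemma}

\begin{proof}
Let $K'=(H+\Lambda)^{-1}K$, so that $K'\equiv_00$. If $K'\equiv_l0$ and $a\in\cI$, then
\[
(H+\Lambda)aK'=aK+[H+\Lambda,a]K'=\mO_\infty(\var^{l+1}).
\]
Hence $K'\equiv_{l+1}0$.
\end{proof}

For $F_p=L^p\otimes E$, the last assertion of the next result is contained in \cite{MM02}.

\begin{prop}\label{p1}
We have $P^-\equiv0$, $\sD P\equiv0$ and $HP\equiv0$. If $\Pf\geqslant c$, then $P$ is the projection onto $\Ker(D_p)$, and $\Spec(D_p^2)\subset\{0\}\cup[\mu p,\infty[$.
\end{prop}

\begin{proof}
Suppose that $P^-\equiv_l0$, which is true for $l=0$. Let $a\in\cI$ and $Y=aA^-P^-$. By \eqref{2.2},
\[
(H+\Lambda)Y=Y\,HP+\mO(\var^{l+1}).
\]
Since $H+\Lambda\geqslant2\mu$ and $\|HP\|\leqslant\mu$, this gives $\|Y\|=\mO(\var^{l+1})$. As $[A^-,a]\in\var\cJ$, also $\|A^-aP^-\|=\mO(\var^{l+1})$. The symbol $\phi_0(\Pf)a$ is negligible, so Lemma \ref{l4} yields $\|aP^-\|=\mO(\var^{l+1})$.

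Next, $HaP^-=aP^-HP+\mO_\infty(\var^{l+1})$. So \eqref{2.4} gives $aP^-=\mO_\infty(\var^{l+1})$. By induction, $P^-\equiv0$.

The operator $\sD$ is odd and commutes with $P$. Hence $\sD P=\sD P^-+P^-\sD P\equiv0$, and $HP\equiv0$. If $\Pf\geqslant c$, then $1\in\cI$, so the projection $P^-$ vanishes for large $p$. The same identity then gives $\sD P=0$.
\end{proof}

\subsection{Expansion in creation operators}

Let $\cN^i$ be the span of the products
\[
Q_0R_1Q_1\cdots R_kQ_kP ,
\]
where the $R_j$ are entries of $(H+\Lambda)^{-1}$, $Q_j\in\cD^{i_j}$ and $\sum i_j\equiv i$. All these products are $\mO_\infty(1)$.

\begin{prop}\label{p2}
Each $A_j^-P$ is congruent, in the sense of $\equiv$, to an element of $\var\cN^0$. For every $K\in\cN^i$ there are finitely many rows $z_d$ over $\cZ$, and $K'\in\cN^{i+1}$, such that
\begin{equation}\label{2.5}
K\equiv\sum_{d\equiv i}z_dW_dP+\var K'.
\end{equation}
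\end{prop}

\begin{proof}
By \eqref{2.2} and $HP\equiv0$, we have $(H+\Lambda)A^-P\equiv\var QP$ for a column $Q$ over $\cD^0$. Lemma \ref{l5} gives the first assertion. Together with \eqref{2.3} and Lemma \ref{l2}, it proves \eqref{2.5} for $K\in\cD^iP$. Consequently, the property \eqref{2.5} is preserved under left multiplication by $\cD$.

It remains to see that it is preserved by the entries of $(H+\Lambda)^{-1}$. By Lemma \ref{l5}, it is enough to treat $(H+\Lambda)^{-1}zW_dP$, where $z$ is a $2m\times(2m)^d$ matrix over $\cZ$.

The matrix $N_d'=\Lambda^\sT\otimes1+1\otimes N_d$ is Hermitian, and $N'_d\geqslant\mu$ by \eqref{1.3}. So its inverse has entries in $\cZ$. Regard $z$ as a row of length $(2m)^{d+1}$, put $y=z(N_d')^{-1}$, and regard $y$ as a matrix again. Since $\cZ$ is commutative modulo $\var^2\cZ$, we have $\Lambda y+yN_d=z$ modulo $\var^2\cZ$. Now \eqref{2.2} gives
\[
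(H+\Lambda)\,yW_dP\equiv zW_dP+\var QP
\]
with $Q$ a column over $\cD^{d+1}$. Thus $(H+\Lambda)^{-1}zW_dP\equiv yW_dP-\var(H+\Lambda)^{-1}QP$, as required.
\end{proof}

\section{Berezin-Toeplitz quantization}\label{s3}

We introduce a class of operators which is stable under the Green operator, and whose compressions by $P$ have Toeplitz expansions. Theorems \ref{t1} and \ref{t2} follow from these two properties.

\subsection{A class of asymptotic expansions}

Let $\cB\subset\cI$ be a vector space stable under the $\delta_j$. We write $\cB\cZ$ and $\cB\cD^i$ for the spans of the corresponding products.

\begin{defn}
The space $\cE^i=\cE^i(\cB)$ consists of the operators $K$ for which there are rows $a_{l,d}$ over $\cB\cZ$, finitely many for each $l$, such that for every $k$,
\begin{equation}\label{3.1}
K=\sum_{l=0}^{k-1}\var^l\sum_{d\equiv i+l}a_{l,d}W_dP+\mO_\infty(\var^k).
\end{equation}
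\end{defn}

This space contains all operators which are $\mO_\infty(p^{-\infty})$. Iterating \eqref{2.5} and multiplying on the left by $\cB$, we obtain
\begin{equation}\label{3.2}
\cB\cD^iP\subset\cB\cN^i\subset\cE^i .
\end{equation}

Put $\bc(\delta b)=\sum_j(\delta_jb)\bc_j$, so that $[\sD,b]=\var\,\bc(\delta b)$. Then $[H,b]\in\var\cB\cD^1$ for $b\in\cB$. So \eqref{2.2}, \eqref{3.2} and $HP\equiv0$ give, for a row $a$ over $\cB\cZ$,
\begin{equation}\label{3.3}
H\,aW_dP\in aN_dW_dP+\var\cE^{d+1}.
\end{equation}
Taking adjoints in $\sD P\equiv0$, we also get
\begin{equation}\label{3.4}
P\sD QP=\mO_\infty(p^{-\infty})\qquad\text{for }Q\in\cJ .
\end{equation}

\begin{lemma}\label{l6}
Let $K\in\cE^0$. There are $a_r\in\cB\cZ$, with $a_0$ equal to the coefficient $a_{0,0}$ in \eqref{3.1}, such that $PK=\sum_{r<k}\var^{2r}Pa_rP+\mO(\var^{2k})$ for every $k$.
\end{lemma}

\begin{proof}
Let $d\geqslant1$. Replace $a$ by $aN_d^{-1}$ in \eqref{3.3},and multiply on the left by $P$. By \eqref{3.4},
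\begin{equation}\label{3.5}
P\,aW_dP\in\var P\cE^{d+1}.
\end{equation}
Hence $PK\in Pa_{0,0}P+\var P\cE^1$. An element of $\cE^1$ has no term with $l=d=0$, so $P\cE^1\subset\var P\cE^0$. Iterating these two inclusions proves the Lemma.
\end{proof}

\begin{lemma}\label{l7}
We have $\sG_j\cE^i\subset\cE^i$ for all $j\geqslant0$. For $d\geqslant1$,
\begin{equation}\label{3.6}
\sG_1\,aW_dP\in aN_d^{-1}W_dP+\var\cE^{d+1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\cM^i$ be the span of $\cE^i$ and of all the $\sG_j\cE^i$. For $d=0$, \eqref{3.3} gives
\[
\sG_jaP=\sG_{j+1}HaP\in\var\cM^1 .
\]
For $d\geqslant1$, we apply \eqref{3.3} $j$ times, using $\sG_jH=\sG_{j-1}$. We find
\[
\sG_j\,aW_dP\in(1-P)\,aN_d^{-j}W_dP+\var\cM^{d+1}.
\]
The factor $1-P$ can be omitted here, by \eqref{3.5} and $P=1-\sG_0$.

Thus $\cM^i\subset\cE^i+\var\cM^{i+1}$. All elements of $\cM^i$ are $\mO_\infty(1)$. Iterating the inclusion and collecting powers of $\var$, we get $\cM^i=\cE^i$. Both assertions follow.
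\end{proof}

\subsection{Algebra of Toeplitz operators}

\begin{prop}\label{p3}
There are $z_{r,\alpha,\gamma}\in\cZ$, finitely many for each $r\geqslant1$, such that for $f\in\cA$, $g\in\cI$ and all $k$,
\begin{equation}\label{3.7}
\begin{gathered}
PfPgP=PfgP+\sum_{r=1}^{k-1}\var^{2r}P\,C_r(f,g)\,P+\mO(\var^{2k}),\\
C_r(f,g)=\sum_{|\alpha|,|\gamma|\geqslant1}(\delta^\alpha f)(\delta^\gamma g)\,z_{r,\alpha,\gamma}.
\end{gathered}
\end{equation}
The coefficient $C_1$ is given by \eqref{0.5}.
\end{prop}

\begin{proof}
Let $\cB_g$ be spanned by the $\delta^\gamma g$, and $\cB_{f,g}$ by the $(\delta^\alpha f)(\delta^\gamma g)$, with $|\alpha|,|\gamma|\geqslant1$. Both spaces lie in $\cI$ and are stable under the $\delta_j$. By Proposition \ref{p2} and \eqref{3.2},
\[
\bc(\delta g)P\in\sum_k(\delta_kg)A^+_{m+k}P+\var\cE^0(\cB_g).
\]
Put $K=\sG_1\bc(\delta g)P$. Lemma \ref{l7} gives
\begin{equation}\label{3.8}
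K\in\sum_k(\delta_kg)\,Y_kP+\var\cE^0(\cB_g),\qquad Y_k=(\Lambda^{-1}A^+)_{m+k}=\frac12\sum_l(B_+^{-1})_{kl}\,\bc_l .
\end{equation}

We now use $1-P=\sD\sG_1\sD$, then $\sD P\equiv0$, and finally \eqref{3.4}. Modulo $\mO(p^{-\infty})$ we get
\[
PfPgP-PfgP=-Pf\,\sD\sG_1\sD\,gP=-\var\,Pf\sD K=\var^2P\,\bc(\delta f)K .
\]
By \eqref{3.2}, $\bc(\delta f)K\in\cE^0(\cB_{f,g})$. So Lemma \ref{l6} yields \eqref{3.7}.

In all these steps the derivatives of $f$ and $g$ stay on the left, and are subjected only to the Leibniz rule. Every other identity concerns operators that do not involve $f$ or $g$. Therefore the $z_{r,\alpha,\gamma}$ do not depend on $f$ and $g$.

To find $C_1$, note that $\bc_jY_k=-(B_+^{-1})_{kj}-Y_k\bc_j$. By Proposition \ref{p2}, $Y_k\bc_jP$ is congruent to $Y_kA^+_{m+j}P$ modulo $\var\cN^1$, and this is a term with $d=2$. So by \eqref{3.8}, the coefficient $a_{0,0}$ of $\bc(\delta f)K$ is
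\[
-\sum_{j,k}(\delta_jf)(\delta_kg)(B_+^{-1})_{kj}.
\]
This is \eqref{0.5}.
\end{proof}

\begin{rem}\label{r1}
The proof constructs each $z_{r,\alpha,\gamma}$ from $\cC^\infty(X)$, $p^{-\rho}$ and the $B_{jk}$ by finitely many of the operations in Lemma \ref{l1}. These are sums, products, the $\delta_j$, the bracket $\var^{-2}[\cdot,\cdot]$, and smooth functions of Hermitian matrices. The sequence of operations depends on the bundles $F_p$ only through $t_0$.
\end{rem}

\begin{prop}\label{p4}
For $g\in\cI$ we have $\|PgP\|=\|g\|_\infty+o(1)$.
\end{prop}

\begin{proof}
Clearly $\|PgP\|\leqslant\|g\|_\infty$. Suppose that along a subsequence $\|g\|_\infty\to\kappa$ and $\lim\|PgP\|<\kappa$. We form $\mathfrak A$ with this subsequence.

The commutative algebra generated by $\mathfrak C$ and $g^*g$ has a character with value $\kappa^2$ on $g^*g$. Let $(x,\beta)$ be its restriction to $\mathfrak C$. Since $g\in\cI$ and $\kappa>0$, we have $\Pf(\beta)\geqslant c$. Put $\beta_{jk}=\beta(e_j,e_k)$. The character annihilates
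\[
(g^*g-\kappa^2)^2+\sum_{j,k}|B_{jk}+\imat\beta_{jk}|^2+d(\cdot,x)^2 ,
\]
so this nonnegative element is not invertible. After passing to a further subsequence, we find $x_p\to x$ and unit vectors $u_p\in(F_p)_{x_p}$ with
\[
|gu_p|\to\kappa,\qquad(B_{jk}+\imat\beta_{jk})u_p\to0 .
\]

Use normal coordinates $Z$ at $x_p$, with frames tending to the basis \eqref{1.4}, and trivialize the bundles by radial parallel transport. The connection form of $F_p$ is then $\int_0^1tR^{F_p}_{tZ}(Z,\cdot)\,dt$. On $|Z|\leqslant Cp^{-1/2}$, each symbol differs from its value at $x_p$ by $\mO(\var)$.

For $\sigma\in\cC_0^\infty(\R^{2n},S_x)$ of norm one, put $s_p(Z)=p^{n/2}\sigma(\sqrt pZ)\otimes u_p$. The preceding remarks give $\|s_p\|\to1$, $\|gs_p\|\to\kappa$ and
\[
\|\sD s_p\|\to\|D_\beta\sigma\|,\qquad D_\beta=\sum_j\bc(v_j)\Big(\frac{\partial}{\partial Z_j}-\frac{\imat}2\beta(Z,v_j)\Big).
\]
We have $\|(1-P)s\|\leqslant\mu^{-1/2}\|\sD s\|$ and $[\sD,g]=\mO(\var)$. Applying this to $s_p$ and $gs_p$, we get $\lim\|PgP\|\geqslant\kappa-C\|D_\beta\sigma\|$, with $C$ independent of $\sigma$.

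Let $\sigma_0\ne0$ be a spinor fixed by all the $\gamma_j$ of Lemma \ref{l4}. Then $D_\beta$ annihilates
\[
\exp\Big(-\frac14\sum_ja_j(Z_{2j-1}^2+Z_{2j}^2)\Big)\sigma_0 .
\]
Cutting off this function makes $\|D_\beta\sigma\|$ arbitrarily small, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Here $\cI=\cA$, and $P=P_p$ by Proposition \ref{p1}. So Propositions \ref{p3} and \ref{p4} give \eqref{0.4}, \eqref{0.5} and \eqref{0.6}.

For $f,g\in\cC^\infty(X)$ and $r\geqslant1$, formula \eqref{3.7} shows that $C_r(f,g)=\mO(p^{-2\rho})$. Taking $k$ large in \eqref{0.4}, we obtain
\begin{equation}\label{3.9}
T_{f,p}T_{g,p}=T_{fg,p}+p^{-1}T_{u,p}+\mO(p^{2\rho-2}),\qquad u=-\sum_{j,k}(e_jf)(e_kg)(B_+^{-1})_{kj}.
\end{equation}
By \eqref{1.2}, $B_+^{-1}-(B_+^{-1})^\sT=B^{-1}+\mO(\var^2)$ on $TX\otimes F_p$. This proves \eqref{0.7}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
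Choose $c$ so that $g\in\cI$. For large $p$ we have $P_p\leqslant P$. Moreover $P-P_p=HP\cdot H^{-1}(P-P_p)$, and the last factor has norm at most $p^{N+1}$. By Proposition \ref{p1}, $g(P-P_p)$ and $(P-P_p)g$ are therefore $\mO(p^{-\infty})$. Hence, modulo $\mO(p^{-\infty})$,
\[
T_{g,p}=PgP,\qquad T_{f,p}T_{g,p}=P_p(PfPgP)P_p .
\]
We conclude by Propositions \ref{p3} and \ref{p4}.
\end{proof}

\section{Berezin-Toeplitz quantization for gauge fields}\label{s4}

In this Section the $F_p$ are associated with a fixed principal bundle. We show that \eqref{0.4} then takes the form \eqref{0.1}, with coefficients independent of $p$.

\subsection{The phase space and its observables}

Let $G$ be a compact connected Lie group with Lie algebra $\g$. Let $\mathcal P\to X$ be a principal $G$-bundle with an arbitrary connection, of curvature $\Theta$. For a $G$-space $Y$ we put $Y_X=\mathcal P\times_GY$. Each $\xi\in\g_X^*$ over $x$ defines a two-form $\omega_\xi=-\langle\xi,\Theta_x\rangle$ on $T_xX$. The phase space is the open set
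\[
M=\{\xi\in\g_X^*:\Pf(\omega_\xi)>0\},
\]
with the minimal coupling bracket \cite{St,We}
\begin{equation}\label{4.1}
\{f,g\}(\xi)=\sum_{j,k}(\omega_\xi^{-1})_{jk}\,(e_j^Hf)(e_k^Hg)-\big\langle\xi,[d^Vf,d^Vg]\big\rangle .
\end{equation}
Here $e_j^H$ is the horizontal lift, $d^V$ is the differential along the fibres, and $\omega_\xi^{-1}$ is the inverse on $T_xX$ of the matrix $(\omega_\xi(e_j,e_k))$.

Fix an invariant scalar product on $\g$, a maximal torus and a positive chamber. We regard weights as elements $\lambda\in\g^*$, the Lie algebra of the torus acting by $\imat\lambda$. Let $(V_p,\varrho_p)$ be any unitary representations of $G$, possibly reducible, whose weights satisfy $|\lambda|\leqslant C_0p$. Let $E$ be a fixed Hermitian bundle with Hermitian connection. Then
\[
F_p=(V_p)_X\otimes E
\]
satisfies \eqref{0.2} with $\rho=0$, since $\|d\varrho_p(Y)\|\leqslant C_0p|Y|$.

For $a\in\cC_0^\infty(\g_X^*,\End(E))$, write in each fibre $a(\xi)=\int\hat a(Y)e^{\imat\langle\xi,Y\rangle}dY$, and set
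\[
\Op(a)=\int U(Y)\otimes\hat a(Y)\,dY,\qquad U(Y)=\varrho_p(\exp(Y/p)).
\]
This is the Weyl functional calculus \cite{An}. Its composition law is the star product of Gutt \cite{Gutt}; see also \cite{Ri}. We include proofs of the properties we need, because they must be uniform in the representation.

\begin{lemma}\label{l8}
The map $\Op$ extends to all smooth $a$, with $\Op(1)=\Id$ and $\Op(\langle\cdot,Y\rangle)=d\varrho_p(Y)/(\imat p)$. It has the following properties.
\begin{itemize}
\item[(a)] $\Op(a)$ is a symbol, $\Op(a)^*=\Op(a^*)$ and $\nabla_{e_j}\Op(a)=\Op(\nabla_{e_j^H}a)$.
\item[(b)] $\Op(a)\Op(b)\sim\sum_rp^{-r}\Op(G_r(a,b))$ in the uniform norm. The $G_r$ are bidifferential operators independent of $V_p$, with $G_0(a,b)=ab$. For scalar $a,b$ we have $G_1(a,b)=-\frac{\imat}2\langle\xi,[d^Va,d^Vb]\rangle$.
\item[(c)] Let the highest weights of $V_p$ lie in $p\Omega$, with $\Omega\subset\g^*$ compact and invariant. If $a=0$ near $\Omega_X$, then $\Op(a)$ is negligible. If $a$ is Hermitian, and positive definite on $\Omega_X$, then $\Op(a)\geqslant-C/p$.
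\item[(d)] If $V_p$ is irreducible with highest weight $\lambda_p$, and $\lambda_p/p\to\xi$, then $\|\Op(a)\|_\infty$ tends to the supremum of $|a|$ on $(G\xi)_X$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $U$ extends to an entire function with $\|U(Y+\imat Y')\|\leqslant e^{C_0|Y'|}$. So its derivatives on $\g$ are uniformly bounded. By the Paley-Wiener theorem, $\Op$ is in each fibre a distribution supported in $|\xi|\leqslant C_0$, and $\|\Op(a)\|\leqslant\|\hat a\|_{L^1}$. This gives the extension. Since $\Op$ is $G$-equivariant, it also gives (a).

In (b) we may take $a,b$ compactly supported. In the double integral for the product, the region $|Y|+|Y'|>\sqrt p$ contributes $\mO(p^{-\infty})$. On its complement, the Campbell-Hausdorff formula gives
\[
U(Y)U(Y')=U\Big(Y+Y'+\frac1{2p}[Y,Y']+\cdots\Big).
\]
Expand the right side at $Y+Y'$ by Taylor's formula. The coefficient of $p^{-r}$ is a sum of terms $Y^\alpha Y'^{\alpha'}(\partial^\gamma U)(Y+Y')$. The remainder of order $k$ is bounded by $p^{-k}$ times a polynomial in $|Y|+|Y'|$. With $D=-\imat\partial_\xi$, each of the terms integrates to $\Op\big((\imat\xi)^\gamma D^\alpha a\,D^{\alpha'}b\big)$. This proves (b), with each remainder bounded by finitely many seminorms of $a$ and $b$.

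Let $v$ be a unit highest weight vector, of weight $\lambda$. Then $\langle d\varrho_p(Y)v,v\rangle=\imat\langle\lambda,Y\rangle$, and the Casimir eigenvalue is $|\lambda|^2+\mO(p)$. Hence $\Op(\langle\cdot-\lambda/p,Y\rangle)v=\mO(p^{-1/2})$. By Taylor's formula at $\lambda/p$ and (b), for $e\in E$,
\begin{equation}\label{4.2}
\Op(a)(v\otimes e)=v\otimes a(\lambda/p)e+\mO(p^{-1/2})|e| .
\end{equation}

For (c) we argue on one irreducible component, uniformly in its highest weight $\lambda\in p\Omega$. Let $q_1,\dots,q_s$ be real invariant polynomials which separate the coadjoint orbits. By Schur's lemma and \eqref{4.2}, $\Op(q_i)$ is a real scalar $t_i=q_i(\lambda/p)+\mO(p^{-1/2})$. Let $a$ be compactly supported and zero near $\Omega_X$. Then
\[
a=\sum_ia_i\,(q_i-t_i),\qquad a_i=\frac{a\,(q_i-t_i)}{\sum_j(q_j-t_j)^2},
\]
and the $a_i$ are bounded in $\cC^\infty$. As $\Op(q_i-t_i)=0$, part (b) gives $\Op(a)=p^{-1}\Op(a')+\mO(p^{-k})$, with $a'$ bounded in $\cC^\infty$ and supported in $\supp a$. Iteration proves the first claim of (c). The second follows by writing $a=b^*b$ near $\Omega_X$.

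In (d), the lower bound follows from \eqref{4.2}, used in every frame of $\mathcal P$. For the upper bound, let $\kappa$ exceed the supremum. Then apply (c) to $\kappa^2-a^*a$, with $\Omega$ a small neighborhood of $G\xi$.
\end{proof}

\subsection{The star product}

Let $P_p$ be as in Theorem \ref{t2}, and write $T_{f,p}=P_p\Op(f)P_p$.

\begin{thm}\label{t3}
There are unique bidifferential operators $\mathcal C_r$ on $M$ such that, for every sequence $V_p$ with weights $\mO(p)$ and all $f,g\in\cC_0^\infty(M,\End(E))$,
\begin{equation}\label{4.3}
T_{f,p}\,T_{g,p}=\sum_{r=0}^\infty p^{-r}\,T_{\mathcal C_r(f,g),p}+\mO(p^{-\infty}).
\end{equation}
They define an associative product with $\mathcal C_0(f,g)=fg$. For scalar $f,g$ we have
\[
\mathcal C_1(f,g)-\mathcal C_1(g,f)=\imat\{f,g\}\Id_E .
\]
If $V_p$ is irreducible and $\lambda_p/p\to\xi$, then $\|T_{f,p}\|$ tends to the supremum of $|f|$ on $(G\xi)_X$.

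Suppose that the highest weights of $V_p$ lie in $p\Omega$, where $\Omega$ is compact and invariant and $\Omega_X\subset M$. Then $P_p$ is the projection onto $\Ker(D_p)$ for large $p$. Modulo $\mO(p^{-\infty})$, the operator $T_{f,p}$ depends only on the germ of $f$ along $\Omega_X$, so the condition on the supports can be dropped.
\end{thm}

\begin{proof}
Call a symbol \emph{classical} if it has an expansion $\sum p^{-r}\Op(a_r)$ in the uniform norm, with $a_r$ independent of the sequence $V_p$. By Lemma \ref{l8} and \eqref{1.1}, classical symbols form an algebra stable under the $\nabla_{e_j}$. Those with scalar $a_0$ are also stable under $p[\cdot,\cdot]$. They include
\[
B_{jk}=\Op\big(-\imat\,\omega_\xi(e_j,e_k)\big)+p^{-1}R^E(e_j,e_k).
\]

Let $Z$ be a Hermitian matrix of such symbols, with leading term $Z_0$. Solve $\partial_tu=\imat Z\star u$, $u(0)=1$, in formal series in $1/p$, where $\star=\sum p^{-r}G_r$. Then $u_0=e^{\imat tZ_0}$. The $u_r$ are obtained by successive integrations, and they and their derivatives grow polynomially in $t$ on compact subsets of $\g_X^*$. Duhamel's formula gives
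\[
e^{\imat tZ}=\sum_{r<k}p^{-r}\Op(u_r(t))+\mO\big(p^{-k}(1+|t|)^{n_k}\big).
\]
Integrating against $\hat\phi$, we see that $\phi(Z)$ is classical with leading term $\phi(Z_0)$.

For $Z=\Pf$, each $u_r$ is $e^{\imat t\Pf(\omega_\xi)}$ times a polynomial in $t$. So all coefficients of $\phi(\Pf)$ are supported where $\Pf(\omega_\xi)\in\supp\phi$. By Lemma \ref{l8}(b), it follows that $\Op(g)\in\cI$ whenever $\Pf(\omega_\xi)\geqslant c$ on $\supp g$.

By Remark \ref{r1}, the $z_{r,\alpha,\gamma}$ are classical. Substitute $\Op(f)$ and $\Op(g)$ in \eqref{3.7}, pass to $P_p$ as in the proof of Theorem \ref{t2}, and expand by Lemma \ref{l8}. We obtain \eqref{4.3}, with
\[
\mathcal C_1(f,g)=G_1(f,g)-\sum_{j,k}(\nabla_{e_j^H}f)(\nabla_{e_k^H}g)\big((-\imat\omega_\xi)_+^{-1}\big)_{kj}.
\]
For scalar $f,g$, its antisymmetrization is $\imat$ times \eqref{4.1}.

The limit of the norm follows from \eqref{0.6} and Lemma \ref{l8}(d). Every coadjoint orbit contains a limit of dominant weights divided by $p$. So the norm limit shows, by induction on $r$, that \eqref{4.3} determines its coefficients. In particular, the operators constructed for given $c$ and $C_0$ are determined on $\{\Pf(\omega_\xi)>c,\ |\xi|<C_0\}$, and they patch together on $M$. The same uniqueness, applied to a product of three Toeplitz operators, gives associativity.

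If $\Omega_X\subset M$, then Lemma \ref{l8}(c) gives $\Pf\geqslant c>0$ for large $p$. The last assertions follow from Proposition \ref{p1} and Lemma \ref{l8}(c).
\end{proof}

\begin{ex}\label{ex}
(i) Let $\mathcal P$ be the circle bundle of a prequantum line bundle, $S=\Lambda(T^{*(0,1)}X)$, and let $V_p$ be the $p$th power of the standard character, of weight $p\xi_0$. Then $\omega_{\xi_0}=2\pi\omega$ and $\Op(a)=a(\cdot,\xi_0)$. For $f,g$ independent of $\xi$, Theorem \ref{t3} is \eqref{0.1}.

(ii) Let $X$ be complex, and let $W$ be a Griffiths positive bundle of rank $q$. Take $G=U(q)$, and let $\Omega$ be the set of nonnegative Hermitian matrices of trace one. For $\xi\in\Omega_X$ the form $\omega_\xi=\operatorname{Tr}(\xi\,\imat R^W)$ is positive. So the theorem applies to the kernel of $D_p$ for $F_p=W^{\otimes p}$, which has rank $q^p$. It applies as well to any sequence of Schur powers of $W$ of degree $p$.

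(iii) Let $X=S^4$, and let $\mathcal P$ be the self-dual instanton bundle with group $SU(2)$. For $\xi\neq0$ the form $\omega_\xi$ is self-dual and nonzero, so $M$ is the complement of the zero section. The theorem applies to the kernel of $D_p$ for $V_p=\operatorname{Sym}^p\C^2$, although $S^4$ has no almost complex structure.
\end{ex}

\section{Optimality of the hypotheses}\label{s5}

We show that nondegeneracy is forced by the conclusions of Theorem \ref{t1}, and that the value $\rho=1/2$ must be excluded.

\subsection{Necessity of nondegeneracy}

\begin{thm}\label{t4}
Assume \eqref{0.2} with $\rho<1/2$, and let $P_p$ be the projection onto $\Ker(D_p)$. Suppose that \eqref{0.6} holds for all symbols, and that $T_{f,p}^2-T_{f^2,p}=\mO(p^{-1})$ for all real $f\in\cC^\infty(X)$. Then there is $c>0$ such that $|\Pf_p|\geqslant c\Id$ for large $p$.
\end{thm}

\begin{proof}
Otherwise, by \eqref{1.3}, there is a limit curvature $(x,\beta)$ with $\beta$ degenerate. Choose a real $f$ whose gradient at $x$ is a unit vector in the kernel of $\beta$. Put
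\[
w_k=\sum_j(e_jf)B_{jk},\qquad q=(1-|df|^2)^2+\sum_kw_k^*w_k .
\]
The symbol $q\geqslant0$ vanishes at $(x,\beta)$. So the infimum of its spectrum tends to zero along a subsequence. Apply \eqref{0.6} to $\kappa-q$, for a constant $\kappa\geqslant q$. We find unit vectors $s_p\in\Ker(D_p)$ with $\langle qs_p,s_p\rangle\to0$.

Let $s_p'=\bc(df)s_p$, so that $\|s_p'\|\to1$. By \eqref{2.2} and \eqref{2.4},
\[
Hs_p'=2\sum_k\bc_kw_ks_p+\mO(\var)\to0 ,
\]
and therefore $\sD s_p'\to0$. On the other hand, $u_p=\sqrt p\,(1-P_p)fs_p$ satisfies
\[
\sD u_p=s_p',\qquad\|u_p\|^2=p\,\langle(T_{f^2,p}-T_{f,p}^2)s_p,s_p\rangle\leqslant C .
\]
Hence $\|s_p'\|^2=\langle u_p,\sD s_p'\rangle\to0$, a contradiction.
\end{proof}

The sign of $\Pf_p$ cannot be recovered in this way, since the hypotheses of Theorem \ref{t4} do not involve the orientation.

\subsection{The critical scale}

The next result shows that for $\rho=1/2$ there is no substitute for \eqref{3.9}, whatever bounded symbol is used in the second term.

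\begin{thm}\label{t5}
On $X=\C/(\Z+\imat\Z)$ there are holomorphic Hermitian line bundles $F_p$ which satisfy \eqref{0.2} with $\rho=1/2$ and $\Pf_p\geqslant\pi$, and a function $f\in\cC^\infty(X)$, with the following property. For the Toeplitz operators on $\Ker(D_p)$, no bounded sequence $u_p\in L^\infty(X)$ satisfies
\begin{equation}\label{5.1}
T_{\bar f,p}\,T_{f,p}=T_{|f|^2,p}+p^{-1}T_{u,p}+o(p^{-1}).
\end{equation}
\end{thm}

\begin{proof}
Write $z=x+\imat y$, $k=\lfloor\sqrt p\rfloor$ and $w(x)=1+\frac1{10}\cos(2\pi kx)$. Let the sections of $F_p$ be the functions $s$ with
\[
s(z+\imat)=s(z),\qquad s(z+1)=e^{\pi p(2z+1)}s(z),
\]
with squared pointwise norm $|s|^2e^{-2\pi px^2}w(x)$. Then
\[
\imat R^{F_p}=\big(2\pi p-\tfrac12(\log w)''\big)\,dx\wedge dy,\qquad|(\log w)''|\leqslant\tfrac{11}{81}\cdot4\pi^2p<2\pi p .
\]
So the conditions on the curvature hold. For the flat metric and the canonical spin$^c$ structure, $\Ker(D_p)=H^0(X,F_p)$. Since $w$ depends only on $x$, an orthogonal basis is
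\[
s_j(z)=\sum_{l\equiv j\ (\mathrm{mod}\ p)}e^{2\pi lz-\pi l^2/p},\qquad j\in\Z/p .
\]

Let $f=e^{2\pi\imat y}$. Then $fs_j$ is orthogonal to all basis vectors except $s_{j+1}$. From now on take $p=k^2$, and put $\Phi(t)=1+\frac1{10}e^{-\pi/2}\cos(2\pi t)$. Unfolding the sums gives Gaussian integrals over $\R$. With $t=j/k$, they are
\[
\|s_j\|^2=(2p)^{-1/2}\Phi(t),\qquad\langle fs_j,s_{j+1}\rangle=(2p)^{-1/2}e^{-\pi/(2p)}\Phi\big(t+\tfrac1{2k}\big).
\]
Thus $s_j$ is an eigenvector of $T_{\bar f,p}T_{f,p}$, with eigenvalue
\[
e^{-\pi/p}\,\frac{\Phi(t+\frac1{2k})^2}{\Phi(t)\,\Phi(t+\frac1k)}=1-\frac1p\Big(\pi+\frac14(\log\Phi)''(t)\Big)+\mO(p^{-3/2}).
\]

Suppose that \eqref{5.1} holds, and put $U_p(t)=w(t/k)\int_0^1u_p(t/k,y)\,dy$. In the pointwise norm of $s_j$, the cross terms between different values of $l$ are exponentially small in $p$. Therefore
\[
\frac{\langle u_ps_j,s_j\rangle}{\|s_j\|^2}=\frac{\sqrt2}{\Phi(t)}\int_\R U_p(t')\,e^{-2\pi(t'-t)^2}dt'+o(1).
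\]
Let $U_\infty\in L^\infty(\R)$ be a weak-$*$ limit of a subsequence of the $U_p$. Letting $j/k$ tend to any real number $t$, we deduce from \eqref{5.1} that
\[
\pi\Phi(t)+\frac14\Big(\Phi''(t)-\frac{\Phi'(t)^2}{\Phi(t)}\Big)=-\sqrt2\int_\R U_\infty(t')\,e^{-2\pi(t'-t)^2}dt'.
\]
The right side extends to an entire function of $t$. The function $\Phi$ has complex zeros, all of them simple, and the left side has a pole at each one. This is a contradiction.
\end{proof}

\end{document}
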